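\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\Hs}{\mathcal H^{N-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\nabla}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Boundary regularity and condensation in the Born-Infeld model]{Optimal boundary regularity and condensation of equilibrium measures in the Born-Infeld model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
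We study the Born-Infeld field of a charged conductor in $\R^N$, $N\ge3$, and the underlying Dirichlet problem for spacelike graphs of bounded mean curvature in Minkowski space. We determine how smooth the boundary must be for the field to stay below Born's limit, whatever the charge. If the normal has modulus of continuity $\omega$, the sharp condition is
\[
\int_0^1\omega(r)^{-\frac N{N-1}}\,dr=\infty ,
\]
which for $C^{1,\alpha}$-boundaries means $\alpha\ge1-1/N$. Below this exponent the charge can condense. For every $\alpha<1-1/N$ there is a convex $C^{1,\alpha}$-conductor on which all but a vanishing fraction of a large charge sits on a set of dimension less than $N-1$, where it is distributed according to the Gauss curvature. Finally, every vertex of a convex conductor carries a point charge, however small the total charge is.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

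Let $K\subset\R^N$, $N\ge3$, be a nonempty compact set, which we regard as a conductor. For $Q>0$ let $P_Q(K)$ be the set of positive measures on $K$ with mass $Q$. We normalize Born's limiting field strength to $1$. The \emph{electrostatic potential} $\phi_\rho$ of $\rho\in P_Q(K)$ is the unique minimizer \cite{BDP} of
\[
\mathcal I_\rho(\phi)=\J(\phi)-\langle\rho,\phi\rangle,\qquad \J(\phi)=\int_{\R^N}\Big(1-\sqrt{1-|\n\phi|^2}\Big)dx,
\]
on $\X=\{\phi\in D^{1,2}(\R^N):\|\n\phi\|_\infty\le1\}$. An \emph{equilibrium measure} is a minimizer over $P_Q(K)$ of the energy $\mathcal E(\phi_\rho)=-\mathcal I_\rho(\phi_\rho)$. Its potential is called the \emph{equilibrium potential}.

These notions are due to Bonheure, d'Avenia, Pomponio and Reichel \cite{BDPR}, who take $K=\partial\Omega$ and $Q=1$; other values of $Q$ correspond to dilations of $\Omega$. For $\partial\Omega\in C^{2,\alpha}$ they prove that the equilibrium potential satisfies $|\n\phi|<1$ up to the boundary and that the equilibrium measure is
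\begin{equation}\label{density}
d\rho=\frac{|\n\phi|}{\sqrt{1-|\n\phi|^2}}\,d\Hs\quad\text{on }\partial\Omega ,
\end{equation}
the gradient being taken from outside. The assumption on $\partial\Omega$ comes from the theorem of Bartnik and Simon \cite[Theorem 3.6]{BS} on the Dirichlet problem
\begin{equation}\label{DP}\tag{$\mathcal{P}$}
-\dv\left(\frac{\n u}{\sqrt{1-|\n u|^2}}\right)=H\ \text{ in }\Omega,\qquad u=\psi\ \text{ on }\partial\Omega .
\end{equation}
In Maxwell's theory, and in the Taylor approximations of the Born-Infeld action treated in \cite[Section 5]{BDPR}, a $C^{1,\alpha}$-boundary with any $\alpha>0$ already gives a continuous field. For the Born-Infeld model this leaves two questions. On which conductors can the field \emph{saturate}, i.e., reach the value $1$? And what happens to the charge when it does?

\medskip

Throughout, a \emph{modulus} is a continuous function $\omega:[0,\infty)\to[0,\infty)$, positive for $r>0$, such that $\omega(r)/r$ is nonincreasing and $\omega(r)/r^\gamma$ is nondecreasing for some $\gamma>0$. The class $C^{1,\omega}$ consists of the functions whose gradient has modulus of continuity $C\omega$ for some $C$. Our first group of results concerns the Osgood-type condition
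\begin{equation}\label{O}\tag{$\mathcal O$}
\int_0^1\omega(r)^{-\frac N{N-1}}\,dr=\infty .
\end{equation}
We prove that
\begin{itemize}
\item[(i)] if \eqref{O} holds, $\partial\Omega$ and $\psi$ are of class $C^{1,\omega}$, $\sup_{\R^N}|\n\psi|<1$ and $H\in L^\infty$, then the solution of \eqref{DP} belongs to $C^1(\overline\Omega)$ and $\max|\n u|<1$, cf. Theorem~\ref{th:dir};
\item[(ii)] if \eqref{O} holds, the field of a $C^{1,\omega}$-conductor never saturates, and \eqref{density} holds with a H\"older continuous density, cf. Theorem~\ref{th:cond};
\item[(iii)] if \eqref{O} fails, so do both conclusions, already for a convex conductor and for $H=0$ with locally constant boundary values, cf. Theorem~\ref{th:opt}.
\end{itemize}
Thus the boundary gradient estimate holds in the class $C^{1,\alpha}$ \emph{if and only if $\alpha\ge1-1/N$}. In physical space the critical class is $C^{1,2/3}$.

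The second group of results describes the charge beyond this threshold. Every compact set has exactly one equilibrium measure $\rho_Q$ (Proposition~\ref{pr:eq}). Let $\gamma_K$ be the Gauss curvature measure of the convex hull of $K$, normalized to have mass one. We single out \emph{sharp} directions by an integral condition on the support function of $K$, and we show that
\begin{itemize}
\item[(iv)] if almost every direction is sharp, then $\gamma_K$ is carried by a set of dimension at most $N-2+1/N$, and $\rho_Q/Q\to\gamma_K$ \emph{in total variation} as $Q\to\infty$, cf. Theorem~\ref{th:condens};
\item[(v)] this is the case for all polytopes and, for every $\alpha<1-1/N$, for a convex body of class $C^{1,\alpha}$, cf. Theorem~\ref{th:zonoid};
\item[(vi)] every vertex of the convex hull of $K$ is an atom of $\rho_Q$, for every $Q>0$, cf. Theorem~\ref{th:vertex}.
\end{itemize}
By (ii) and (v), $1-1/N$ is also the exact H\"older threshold for the absolute continuity of equilibrium measures. By (iv) and (vi), a charged cube in $\R^3$ always carries eight point charges, each asymptotic to $Q/8$ for large $Q$. None of this has a counterpart in Maxwell's theory. There the Dini condition bounds the field \cite{W}, and the equilibrium measure of every Lipschitz conductor is absolutely continuous \cite{Da}.

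\medskip

The interior theory of \eqref{DP} needs no boundary regularity \cite{BS,Ba}. It has been extended to unbounded and singular $H$ in \cite{BIa,BIMM,DM,Ha}, and isolated singularities were described by Ecker \cite{E}. At the boundary, the gradient estimates that we know rest on the barriers of \cite{BS}, which require bounded second derivatives of the data. We are not aware of an earlier occurrence of the exponent $1-1/N$ in this problem, or of singular equilibrium measures on $C^1$-conductors. In two dimensions maximal graphs are dual to minimal graphs, and (vi) is related to the jumps of capillary surfaces at re-entrant corners studied by Lancaster and Siegel \cite{LS}.

Our proof of (i) and (ii) uses radial barriers of the kind introduced in \cite{BS}. No single one of them gives the estimate. We use a different one at each dyadic scale, and \eqref{O} says that the small gains add up to an infinite amount. For (iii)--(vi) we build a barrier for the support functions of the equipotential surfaces. Writing elliptic equations in terms of such support functions is a known device, see e.g. \cite{LoS}.

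\section{Equilibrium measures and equilibrium potentials of compact sets}

We write
\[
\D(p)=\frac p{\sqrt{1-|p|^2}},\qquad F(s)=\frac s{\sqrt{1-s^2}},\qquad \M u=\dv\D(\n u),\qquad n=2N-1 .
\]
A function is \emph{strictly spacelike} in an open set if it is $C^1$ and $|\n u|<1$ there. A \emph{light segment} is a segment along which $u$ has slope $1$. Since $\D$ is strictly monotone, the comparison principle holds: if $u,v\in C(\overline U)$ are strictly spacelike in a bounded open set $U$, $\M u\ge\M v$ in $U$ and $u\le v$ on $\partial U$, then $u\le v$ in $U$.

We also use \cite[Theorems 3.2 and 4.1, Corollary 4.2]{BS}. Let $U$ be bounded, let $H\in L^\infty(U)$, and let $u$ minimize
\begin{equation}\label{action}
\int_U\Big(1-\sqrt{1-|\n u|^2}-Hu\Big)dx
\end{equation}
among the functions with $|\n u|\le1$ and the same boundary values. Then every light segment in $U$ extends, as a light segment, until both ends reach $\partial U$. If there is none, then $u$ is strictly spacelike and $-\M u=H$ in $U$. In that case $u$ is smooth if $H$ is.

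From now on $G$ denotes the unbounded component of $\R^N\setminus K$. The next result removes the assumptions on $K$ from the uniqueness statements of \cite[Section 4]{BDPR}, and partly follows their arguments.

\begin{proposition}\label{pr:eq}
For every $Q>0$ there is exactly one equilibrium measure $\rho_Q\in P_Q(K)$. Its potential $\phi$ equals a constant $\lambda>0$ on $\R^N\setminus G$. The function
\[
z:=\lambda-\phi
\]
has the following properties.
\begin{itemize}
\item[(a)] In $G$ it is smooth and strictly spacelike, $\M z=0$ and $0<z<\min\{\lambda,\dist(\cdot,\partial G)\}$.
\item[(b)] $\D(\n z)\in L^1_{\rm loc}(\R^N)$ and $\M z=\rho_Q$ weakly in $\R^N$.
\item[(c)] Let $\chi_k$ be nondecreasing Lipschitz functions with $\chi_k=0$ near $0$ and $\chi_k=1$ on $[\eps_k,\infty)$, where $\eps_k\to0$. Then the measures $\chi_k'(z)F(|\n z|)|\n z|\,dx$ converge weakly to $\rho_Q$.
\end{itemize}
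\end{proposition}

\begin{proof}
The functional $\J(\phi)-Q\min_K\phi$ is strictly convex on $\X$. By \cite[Lemmas 3.1 and 3.2]{BDPR} it is coercive and weakly lower semicontinuous, and elements of $\X$ vanish at infinity. Let $\phi$ be its minimizer and $\lambda=\min_K\phi$. Since $\J(t\psi)=O(t^2)$ as $t\to0$, we have $\lambda>0$. By truncation and uniqueness, $0\le\phi\le\lambda$ and $\phi=\lambda$ outside $G$.

In bounded subsets of $G$, $\phi$ minimizes \eqref{action} with $H=0$. A light segment in $G$ would either extend to infinity or join two points of $\partial G$, and both are impossible. Together with the strong maximum principle this gives (a).

Let $\chi$ be smooth and increase from $0$ to $1$ on a compact subinterval of $(0,\lambda)$. Then $\phi+t\chi(\phi)\in\X$ for small $|t|$, and differentiation at $t=0$ gives $\int\chi'(\phi)F(|\n\phi|)|\n\phi|\,dx=Q$. So the image of the measure $F(|\n z|)|\n z|\,dx$ under $z$ is $Q\,dt$ on $(0,\lambda)$. In particular this measure is finite and $\D(\n z)\in L^1+L^2$. For large $k$ the measures $\mu_k$ in (c) have mass $Q$, and their supports shrink to $\partial G$. For $\psi\in C_c^\infty(\R^N)$, testing the equation in $G$ with $\chi_k(z)\psi$ yields
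\[
\int\psi\,d\mu_k=-\int\chi_k(z)\D(\n z)\cdot\n\psi\,dx\longrightarrow\langle\M z,\psi\rangle .
\]
Hence $\rho:=\M z$ belongs to $P_Q(K)$, and (b), (c) hold for it. By approximation, $\int\D(\n\phi)\cdot\n\psi\,dx=\langle\rho,\psi\rangle$ for all $\psi\in\X$, and convexity gives $\phi=\phi_\rho$.

For every $\mu\in P_Q(K)$ we have $\mathcal E(\phi_\mu)\ge Q\lambda-\J(\phi)=\mathcal E(\phi_\rho)$. Thus $\rho$ is an equilibrium measure. If equality holds, then $\phi$ minimizes $\mathcal I_\mu$. Differentiating $\mathcal I_\mu(\phi+t(\psi-\phi))$ at $t=0^+$, we get $\langle\rho-\mu,\psi-\phi\rangle\ge0$ for all $\psi\in\X$. Since $\langle\rho-\mu,\phi\rangle=0$ and $\X=-\X$, it follows that $\mu=\rho$.
\end{proof}

Let $\Sp$ be the unit sphere of $\R^N$. We set $q=Q/\Hs(\Sp)$.

\begin{lemma}\label{le:outer}
If $K\subset\overline B_R(0)$ and $|x|\ge r\ge R$, then $z(x)\ge r-R-\dfrac{r^n}{2nq^2}$.
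\end{lemma}

\begin{proof}
Let $\phi_B=\lambda_B-z_B$ be the potential of the charge $Q$ spread uniformly on $\partial B_R(0)$. For $r>R$ we have $F(z_B'(r))=qr^{1-N}$, so that $0\le1-z_B'(r)\le r^{n-1}/(2q^2)$. It therefore suffices to show that $z\ge z_B$. By comparison, this follows from $\lambda\ge\lambda_B$.

Suppose that $0<\delta<\lambda_B-\lambda$. The function $\zeta=\min\{(\phi_B-\phi-\delta)_+,\lambda_B-\lambda-\delta\}$ has compact support and is a positive constant on $\overline B_R(0)$. The two charges have the same mass, so $\int(\D(\n\phi_B)-\D(\n\phi))\cdot\n\zeta\,dx=0$. Strict monotonicity forces $\n\zeta=0$, a contradiction.
\end{proof}

\section{Preliminary results}

Here we collect three elementary tools: radial supersolutions, balls inscribed in a $C^{1,\omega}$-set, and the passage from boundary estimates to global ones.

\begin{lemma}\label{le:radial}
Let $\Lambda,R\ge0$, $L=4\Lambda$, $\kappa>0$, and set
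\[
\mu(s)=\kappa(R+s)^{n-1}e^{Ls},\qquad b(s)=\int_0^s(1-\mu).
\]
If $\mu(r)\le1/2$, then $v(x)=b(|x-p|-R)$ is strictly spacelike and satisfies $\M v\le-\Lambda$ for $R<|x-p|<R+r$.
\end{lemma}

\begin{proof}
Put $f=F(1-\mu)\ge1/\sqrt3$. Then
\[
\frac{f'}f=-\frac{\mu'}{\mu(1-\mu)(2-\mu)}\le-\frac{\mu'}{2\mu}=-\frac{N-1}{R+s}-\frac L2 .
\]
Hence $\M v=f'+(N-1)f/(R+s)\le-Lf/2\le-\Lambda$.
\end{proof}

\begin{lemma}\label{le:balls}
Let $\mathcal C$ be the closure of a bounded open set of class $C^{1,\omega}$. After multiplying $\omega$ by a constant, there is $s_*>0$ with the following property. If $0<s\le s_*$ and $0\le R\le s/\omega(s)$, then every point of $\partial\mathcal C$ is within distance $s\omega(s)$ of a closed ball of radius $R$ contained in $\mathcal C$.
\end{lemma}

\begin{proof}
In coordinates centered at a boundary point, $\mathcal C\cap B_{4R_0}$ contains $\{x_N\le-\frac12|x'|\omega(|x'|)\}\cap B_{4R_0}$. Here $R_0$ is uniform and $\omega$ has been multiplied by a large constant, so that also $1/\omega(1)\le R_0$. Take $s_*\le1$ with $s_*\omega(s_*)\le R_0$. It suffices to treat $R=s/\omega(s)\le R_0$. The ball of radius $R$ centered at $-(R+s\omega(s))e_N$ lies in $\{x_N\le-s\omega(s)-|x'|^2/(2R)\}$. It is contained in $\mathcal C$ because $t\omega(t)\le s\omega(s)+t^2/R$ for all $t\ge0$.
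\end{proof}

Let $W(r)=\int_0^r\omega\ge\frac12r\omega(r)$. For $A,\ell>0$ the set
\begin{equation}\label{model}
\mathcal C_{A,\ell}=\{x:\ x_N+AW(|x'|)+|x|^2/\ell\le0\}
\end{equation}
is a strictly convex body of class $C^{1,\omega}$. It is contained in $\overline B_\ell(0)$ and has $0$ on its boundary.

The last tool is an instance of the two-point maximum principle, cf. \cite{AC,IL}.

\begin{lemma}\label{le:two}
Let $\Omega$ be bounded and open. Let $u\in C(\overline\Omega)\cap C^2(\Omega)$ be strictly spacelike with $|\M u|\le\Lambda$. If $|u(x)-u(y)|\le(1-\eps)|x-y|$ for $x\in\overline\Omega$ and $y\in\partial\Omega$, then
\[
F(|\n u|)\le F(1-\eps)+(\Lambda+1)\diam\Omega\quad\text{in }\Omega .
\]
\end{lemma}

\begin{proof}
Define $f$ by $f(0)=0$ and $F(f'(s))=F(1-\eps)+(\Lambda+1)(\diam\Omega-s)$. Suppose that $u(x)-u(y)-2f(|x-y|/2)$ has a positive maximum. It is attained at distinct interior points $x,y$, where $\n u(x)=\n u(y)=f'e$ with $e=(x-y)/|x-y|$. Moving both points in the same direction $e_i\perp e$ gives $u_{ii}(x)\le u_{ii}(y)$. Moving them in the directions $\pm e$ gives $u_{ee}(x)-u_{ee}(y)\le2f''$. Therefore
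\[
-2\Lambda\le\M u(x)-\M u(y)\le2F'(f')f''=-2(\Lambda+1),
\]
which is absurd. Hence $|\n u|\le f'(0)$.
\end{proof}

\section{The boundary gradient estimate}

In this section we assume \eqref{O}. Both theorems follow from the next estimate.

\begin{proposition}\label{pr:key}
Let $\mathcal C$ be as in Lemma~\ref{le:balls}, $d=\dist(\cdot,\mathcal C)$, and let $U$ be an open set disjoint from $\mathcal C$. Let $u\in C(\overline U)\cap C^2(U)$ be strictly spacelike with $\M u\ge-\Lambda$. Suppose that, for some $m,r_0>0$ with $4\Lambda r_0\le1$,
\[
u\le d/2\ \text{ on }\partial U\cap\{d\le r_0\},\qquad u\le r_0-m\ \text{ in }U\cap\{d\le r_0\}.
\]
Then $u\le(1-\eps)d$ in $U\cap\{d\le r_0\}$, where $\eps>0$ depends only on $N,\omega,\mathcal C,r_0,m$.
\end{proposition}

\begin{proof}
Normalize $\omega$ as in Lemma~\ref{le:balls}, and put $L=4\Lambda$ and $r_j=2^{-j}r_0$. We call $\delta>0$ \emph{admissible at scale} $r$ if
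\[
u\le r-r\delta^2e^{2Lr}\quad\text{in }U\cap\{d\le r\}.
\]
Fix $\delta_0$ admissible at scale $r_0$, so small that $ne^3\delta_0^2\le1/2$, $r_0\delta_0\le s_*$ and $\delta_0\le\omega(s_*)$. We will construct a decreasing sequence $\delta_j$, admissible at the scales $r_j$, which stays away from zero.

\medskip
\noindent{\sc Step 1}: halving the scale. Set
\[
\Phi(t)=\frac{(t+1/2)^n-t^n}{(t+1)^n-t^n}.
\]
We claim that if $\delta\le\delta_0$ is admissible at scale $r\le r_0$, and $s,R$ are as in Lemma~\ref{le:balls}, then every $\delta'>0$ with
\begin{equation}\label{step}
\delta'^2\le2\delta^2\Phi(R/r)-2s\omega(s)/r
\end{equation}
is admissible at scale $r/2$.

Take $\mu,b$ from Lemma~\ref{le:radial}, with $\kappa$ determined by $\int_0^r\mu=r\delta^2e^{2Lr}$. Then $\mu(r)\le ne^{3Lr}\delta^2\le1/2$. Let $\overline B_R(p)\subset\mathcal C$ and $v=b(|x-p|-R)$. We compare $u$ and $v$ in $U\cap\{R<|x-p|<R+r\}$. On the outer sphere $d\le r$, so $u\le b(r)=v$. On $\partial U$ we have $u\le d/2\le(|x-p|-R)/2\le v$. Hence
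\begin{equation}\label{uv}
u\le b(|x-p|-R)\quad\text{in }U\cap\{|x-p|\le R+r\}.
\end{equation}
If $x\in U$ and $d(x)\le r/2$, we can choose the ball so that $|x-p|-R\le r/2+s\omega(s)$. Since $0<b'<1$, we get
\[
u(x)\le b(r/2)+s\omega(s)\le\frac r2-r\delta^2e^{Lr}\Phi(R/r)+s\omega(s).
\]
(If $|x-p|>R+r$, use $u(x)\le b(r)$ in place of \eqref{uv}.) This proves the claim.

We have $\Phi(0)=2^{-n}$ and $\Phi'(0)=n2^{-n}$, and also $2\Phi(t)\ge(t/(t+1))^{n-1}$. Thus, for some $t_*=t_*(N)\in(0,1]$,
\begin{equation}\label{Phi}
\Phi(t)\ge2^{-n}(1+t)\ \text{ for }0\le t\le t_*,\qquad 2\Phi(t)\ge1-n/t\ \text{ for }t>0 .
\end{equation}
Fix $\eta\in(0,1)$ with $(n+2)\eta/(1-2^{-\gamma})\le1/2$. Then fix $\nu\in(0,\eta]$ with $\nu^2\le2^{-n-1}t_*\eta$.

\medskip
\noindent{\sc Step 2}: the scales at which
\begin{equation}\label{rough}
\omega(r_j\delta_j)>\eta\delta_j .
\end{equation}
As long as \eqref{rough} holds, define $s_j$ by $\omega(s_j)=\nu\delta_j$ and put $R_j=s_j/\omega(s_j)$. Then $s_j<r_j\delta_j$. Since $s/\omega(s)$ is nondecreasing, $R_j\le r_j/\eta$. Hence $t_j:=t_*\eta R_j/r_j\le t_*$. We apply Step 1 with $s=s_j$ and $R=t_jr_j\le R_j$. The error term is
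\[
\frac{2s_j\omega(s_j)}{r_j}=\frac{2\nu^2}{t_*\eta}\,\delta_j^2t_j\le2^{-n}\delta_j^2t_j .
\]
By \eqref{step} and \eqref{Phi} we may therefore take
\[
\delta_{j+1}=2^{1-N}\delta_j(1+t_j/2)^{1/2}\in[2^{1-N}\delta_j,\ \delta_j/2].
\]
Consider $y_j=r_j\delta_j^{-1/(N-1)}$. With positive constants $c,c',c''$ depending only on $N$ and $\gamma$,
\begin{align*}
y_j-y_{j+1}&=y_j\Big(1-(1+t_j/2)^{-\frac1{n-1}}\Big)\ge c\,y_jt_j\\
&=c's_j\,\omega(s_j)^{-\frac N{N-1}}\ge c''\int_{s_{j+1}}^{s_j}\omega(s)^{-\frac N{N-1}}ds .
\end{align*}
Here $s_{j+1}$ is defined by $\omega(s_{j+1})=\nu\delta_{j+1}$, and we used $\omega(s_{j+1})\ge2^{1-N}\omega(s_j)$. If \eqref{rough} holds for all $j<J$, summation gives
\[
c''\int_{s_J}^{s_0}\omega(s)^{-\frac N{N-1}}ds\le y_0,\qquad \omega(s_J)\le2^{-J}\nu\delta_0 .
\]
By \eqref{O} there is a first index $J$ at which \eqref{rough} fails, and $J$ is bounded in terms of the data. So is $1/\delta_J$.

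\medskip
\noindent{\sc Step 3}: the remaining scales. Put $\delta=\delta_J$. For $j\ge J$ let
\[
\eta_j=\omega(r_j\delta)/\delta\le2^{-\gamma(j-J)}\eta .
\]
We apply Step 1 with $s=r_j\delta$ and $R=s/\omega(s)=r_j/\eta_j$. By \eqref{step} and \eqref{Phi} we may take $\delta_{j+1}^2=\delta_j^2-(n+2)\eta_j\delta^2$. The choice of $\eta$ gives $\delta_j^2\ge\delta^2/2$ for all $j$.

Finally, let $x\in U$ and $r_{j+1}<d(x)\le r_j$. We use \eqref{uv} at scale $r_j$, with $R=0$ and with $p$ a point of $\mathcal C$ nearest to $x$. This gives $u(x)\le d(x)-2^{-n}r_j\delta_j^2\le(1-2^{-n-1}\delta^2)d(x)$.
\end{proof}

\begin{theorem}\label{th:dir}
Assume \eqref{O}. Let $\Omega\subset\R^N$ be a bounded open set of class $C^{1,\omega}$, let $\psi\in C^{1,\omega}(\R^N)$ satisfy $\sup|\n\psi|<1$, and let $|H|\le\Lambda$. Then the minimizer $u$ of \eqref{action} in $\Omega$ with boundary values $\psi$ is a weak solution of \eqref{DP}. Moreover,
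\[
u\in C^{1,\beta}(\overline\Omega),\qquad |\n u|\le1-\eps\ \text{ in }\overline\Omega,
\]
where $\beta,\eps>0$ depend only on $N,\omega,\Omega,\psi,\Lambda$.
\end{theorem}

\begin{proof}
Suppose first that $H$ is smooth. No light segment can join two boundary points, so $u$ is smooth and strictly spacelike in $\Omega$. Extend $u$ by $\psi$ to $\R^N$, and fix $x_0\in\partial\Omega$. All constants below are independent of $x_0$.

We use Lemma~\ref{le:radial} with $R=0$ and with $\kappa$ so small that $\mu\le\min\{1/2,1-\sup|\n\psi|\}$ on $[0,\diam\Omega]$. Comparison of $u$ with $\psi(x_0)\pm b(|x-x_0|)$ gives
\begin{equation}\label{first}
|u(x)-u(x_0)|\le|x-x_0|-c|x-x_0|^n\quad\text{in }\overline\Omega .
\end{equation}

We now pass to an inertial frame of Minkowski space with origin $(x_0,\psi(x_0))$, in which the tangent plane to the graph of $\psi$ is horizontal. The velocity of the boost is at most $\sup|\n\psi|<1$. The graphs of $u$ and $\psi$ remain entire graphs, and they still agree outside a set of class $C^{1,\omega}$. The bound $|\M u|\le\Lambda$ is Lorentz invariant, and \eqref{first} persists with a smaller $c$. We keep the notation $u,\psi,\Omega$ in the new frame.

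After a rotation there are $A,r_0>0$ with $4\Lambda r_0\le1$, $4A\omega(2r_0)\le1$ and the following property. In $\overline B_{2r_0}$ the set $\Omega$ lies above a graph $x_N=f(x')$, and at the points of this graph
\[
|x_N|\le A|x'|\omega(|x'|),\qquad|\psi(x)|\le A|x'|\omega(|x'|).
\]
Let $\mathcal C=\mathcal C_{24A,\ell}$ with $\ell\le r_0$, cf. \eqref{model}, and let $d=\dist(\cdot,\mathcal C)$. Then $\mathcal C\cap\Omega=\emptyset$.

Let $x\in\partial\Omega\cap\overline B_{2r_0}$ and $\xi\in\mathcal C$. Either $|\xi'-x'|\ge|x'|/2$, or $\xi_N\le-24AW(|x'|/2)\le-3A|x'|\omega(|x'|)$. In both cases $|x-\xi|\ge2A|x'|\omega(|x'|)$. Thus $|u|\le d/2$ on $\partial\Omega\cap\{d\le r_0\}$. Moreover $|x|\le r_0+\ell$ on $\{d\le r_0\}$. If $\ell$ is fixed small enough, \eqref{first} therefore gives $|u|\le r_0-m$ in $\Omega\cap\{d\le r_0\}$ for some $m>0$.

Proposition~\ref{pr:key}, applied to $\pm u$, yields $|u(x)|\le(1-\eps)|x|$ in $\Omega\cap B_{r_0}$. We return to the original frame and use \eqref{first} away from $x_0$. With a smaller $\eps$ we obtain $|u(x)-u(x_0)|\le(1-\eps)|x-x_0|$ in $\overline\Omega$. Now Lemma~\ref{le:two} bounds $|\n u|$ away from $1$.

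For general $H$ we mollify. The corresponding minimizers satisfy a common gradient bound, and they converge uniformly to $u$ by lower semicontinuity and uniqueness. Hence $|\n u|\le1-\eps$, and $u$ solves \eqref{DP} weakly. After modifying $\D(p)$ for $|p|>1-\eps/2$, the equation is uniformly elliptic. The data are of class $C^{1,\gamma}$, so \cite[Theorem 1]{Li} gives $u\in C^{1,\beta}(\overline\Omega)$.
\end{proof}

\begin{theorem}\label{th:cond}
Assume \eqref{O}, and let $K=\partial\Omega$ for a bounded open set $\Omega$ of class $C^{1,\omega}$. For every $Q>0$ the equilibrium potential satisfies $\sup_{\R^N}|\n\phi|<1$, and $\n\phi$ is H\"older continuous in $G$ up to the boundary. The measure $\rho_Q$ is given by \eqref{density} on $\partial G$ and vanishes elsewhere.
\end{theorem}

\begin{proof}
Let $\mathcal C=\R^N\setminus G$ and $d=\dist(\cdot,\mathcal C)$. By Proposition~\ref{pr:eq}(a) and compactness, $\max_{\{d\le1\}}z<1$. So Proposition~\ref{pr:key} applies to $z$ with $U=G$, $\Lambda=0$ and $r_0=1$. Since $z<\min\{\lambda,d\}$ in $G$, we obtain $z\le(1-\eps)d$ in all of $\R^N$ for some $\eps>0$.

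For $v\in\R^N$ it follows that $z(x+v)-z(x)\le(1-\eps)|v|$ whenever $x$ or $x+v$ lies in $\mathcal C$. The left-hand side vanishes at infinity, so by comparison the inequality holds for all $x$. Thus $|\n z|\le1-\eps$. Boundary regularity follows from \cite[Theorem 1]{Li}. Then \eqref{density} follows from Proposition~\ref{pr:eq}(b) by integration by parts.
\end{proof}

\section{Saturation and condensation of the charge}

In this section $K$ is again an arbitrary compact set. Let $h_K(\theta)=\max_{x\in K}x\cdot\theta$ be its support function, and let $\sigma$ be the normalized surface measure of $\Sp$. For $\sigma$-almost every $\theta$ the maximum is attained at a single point $x_\theta$. The map $\theta\mapsto x_\theta$ is continuous on the set of such directions. The \emph{Gauss curvature measure} $\gamma_K$ is the image of $\sigma$ under this map, cf. \cite{Sch}.

\begin{definition}
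Let $\theta\in\Sp$ and $x_\theta\in K$ satisfy $x_\theta\cdot\theta=h_K(\theta)$. Set
\[
E_\theta(s)=\max_{\vartheta\in\Sp,\ |\vartheta-\theta|\le s}\big(h_K(\vartheta)-x_\theta\cdot\vartheta\big),\qquad
S(\theta)=\int_0^\infty E_\theta(s)\,s^{-3-\frac1{N-1}}\,ds .
\]
The direction $\theta$ is \emph{sharp} if $S(\theta)<\infty$.
\end{definition}

If $x_\theta$ is not unique, then $E_\theta(s)\ge cs$ for small $s$, and $S(\theta)=\infty$ for every choice of $x_\theta$. By Fatou's lemma the sets $\Theta_M=\{S\le M\}$ are therefore compact. Since $E_\theta$ is nondecreasing, for $\theta\in\Theta_M$ we have
\begin{equation}\label{Ebound}
E_\theta(s)\le CMs^{2+\frac1{N-1}},\qquad\max_{x\in K}|x-x_\theta|=E_\theta(2)\le CM .
\end{equation}
Here and in the rest of this section, $C$ denotes constants depending only on $N$.

\begin{theorem}\label{th:condens}
Let $\Theta$ be the set of sharp directions of $K$, and let $\Sigma=\{x_\theta:\theta\in\Theta\}$.
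\begin{itemize}
\item[(a)] If $\theta\in\Theta$ and $Q$ is large, then $\limsup_{G\ni x\to x_\theta}|\n\phi(x)|=1$.
\item[(b)] The Hausdorff dimension of $\Sigma$ is at most $N-2+1/N$, and
\[
\liminf_{Q\to\infty}\rho_Q(\Sigma)/Q\ge\sigma(\Theta).
\]
\item[(c)] If $\sigma(\Theta)=1$, then $\rho_Q/Q\to\gamma_K$ in total variation as $Q\to\infty$.
\end{itemize}
\end{theorem}

The idea is to show that along the ray $x_\theta+r\theta$ the potential behaves like that of a point charge. We begin with a comparison principle for the sets $\{z\le t\}$.

\begin{lemma}\label{le:dual}
Let $0<t_0<\lambda$. Let $h$ be continuous on $\Sp\times[0,t_0]$ and of class $C^2$ for $t>0$. Suppose that for $0<t<t_0$, and for some positive function $P$,
\begin{equation}\label{sub}
h_t>1,\qquad \Delta_\Sp h+(N-1)h\le(N-1)P,\qquad Ph_{tt}<(N-1)(h_t^2-1).
\end{equation}
Suppose also that $h(\cdot,0)\ge h_K$, and that $x\cdot\vartheta<h(\vartheta,t_0)$ whenever $z(x)\le t_0$ and $\vartheta\in\Sp$. Then $x\cdot\vartheta\le h(\vartheta,z(x))$ for all such $x$ and $\vartheta$.
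\end{lemma}

\begin{proof}
Suppose not. Consider the compact set of triples $(x,\vartheta,t)$ with $z(x)\le t_0$, $0\le t\le t_0$ and $x\cdot\vartheta=h(\vartheta,t)$. On it, $t-z(x)$ has a positive maximum $\delta$. At a maximum point we have $t<t_0$. We also have $x\in G$, since the complement of $G$ lies in the convex hull of $K$. Hence
\[
(x,\vartheta)\longmapsto x\cdot\vartheta-h(\vartheta,z(x)+\delta)
\]
has the local maximum $0$ at this point, and so $\vartheta=h_t\n z$. The second derivative with respect to $x$ in the direction $\vartheta$ gives $h_tz_{\vartheta\vartheta}\ge-h_{tt}|\n z|^2$.

Let $e_1,\dots,e_{N-1}$ be an orthonormal basis of $\vartheta^\perp$. Move $x$ with velocity $e_i$, and move $\vartheta$ along a great circle with velocity $e_i/P$. The second derivative gives
\[
\frac2P-\frac{h+h_{ii}}{P^2}-h_tz_{ii}\le0 .
\]
Summing over $i$, we find $h_t\sum_iz_{ii}\ge(N-1)/P$. Since $\M z=0$ and $|\n z|=1/h_t$,
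\[
0=h_t\Big(\frac{z_{\vartheta\vartheta}}{1-|\n z|^2}+\sum_iz_{ii}\Big)\ge-\frac{h_{tt}}{h_t^2-1}+\frac{N-1}P>0,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{pr:ray}
For all $M,\eta>0$ there is $Q_0=Q_0(N,M,\eta)$ such that, for $Q\ge Q_0$ and $\theta\in\Theta_M$,
\[
0\le r-z(x_\theta+r\theta)\le(1+2\eta)\frac{r^n}{2nq^2}\qquad\text{for }0<r\le1 .
\]
\end{proposition}

\begin{proof}
We may assume that $x_\theta=0$. The first inequality holds because $z$ is $1$-Lipschitz.

\medskip
\noindent{\sc Step 1}: definition of the barrier. We regularize $E_\theta$ by setting
\[
\beta(y)=8\int_0^\infty\frac y{y+s}\,\frac{E_\theta(s)}{s^3}\,ds,\qquad y\ge0 .
\]
This function is smooth for $y>0$, and it satisfies $0\le y\beta'\le\beta$ and $y^2|\beta''|\le2\beta$. Moreover,
\begin{equation}\label{beta}
E_\theta(y)\le y^2\beta(y),\qquad\beta(y)\le8My^{\frac1{N-1}},\qquad\int_0^\infty\beta(y)y^{-\frac N{N-1}}dy\le CM .
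\end{equation}
The first bound follows by integrating over $y<s<2y$ only. The second follows from $y/(y+s)\le(y/s)^{1/(N-1)}$, and the third from Fubini's theorem and $0<1/(N-1)<1$.

The constants $A,A'$ (large) and $\delta_0$ (small) below depend only on $N$. Fix $\delta\in(0,\delta_0]$ with $(1+\delta)^n\le1+\eta/2$, and define $\kappa$ and $t_0$ by
\[
\kappa=\frac{1+\eta}{2nq^2},\qquad\kappa t_0^{n-1}=\delta .
\]
Then $t_0\to\infty$ as $Q\to\infty$, so we may take $t_0$ as large as we wish. For $\vartheta\in\Sp$ and $0\le t\le t_0$ put
\[
a=|\vartheta-\theta|,\qquad\tau=(t/t_0)^{N-1},\qquad y=\sqrt{a^2+\tau^2},\qquad b=A\beta(y),\qquad e(t)=\beta(\tau)/t^2 .
\]
By \eqref{beta}, both $te(t)$ and $\int_0^{t_0}e$ are at most $CM/t_0$. Let $g$ be the solution of $g''=-A'e$ with $g(0)=0$, $g'(0)=1$. The barrier is
\[
h=t+a^2\beta(a)+k,\qquad k=\kappa T^n,\qquad T=g+b .
\]
It is of class $C^2$ for $t>0$, because $a^2=2-2\vartheta\cdot\theta$ is smooth and $\beta(0)=0$.

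\medskip
\noindent{\sc Step 2}: verification of \eqref{sub} with $P=t+b+k$. Since $\beta(y)/y^2$ is nonincreasing and $y\ge\tau$, differentiation gives
\[
0\le b_t\le CA\,te,\qquad|b_{tt}|\le CA\,e,\qquad|\n_\Sp b|\le Cb/y,\qquad|\Delta_\Sp b|\le Cb/y^2 .
\]
For large $t_0$ we thus have $\frac12\le g'\le1$, $\frac12\le T_t\le2$ and $t/2\le T\le t+b$. In particular $h_t=1+k_t>1$.

We fix $A$ so that $(\Delta_\Sp+N-1)(a^2\beta(a))\le\frac12(N-1)A\beta(a)\le\frac12(N-1)b$. By \eqref{beta}, $t+b\le2t_0y^{1/(N-1)}$ for large $t_0$, and hence $\kappa T^{n-1}\le2^{n-1}\delta y^2$. Using $b\le T$ and choosing $\delta_0$ small, we get
\[
\Delta_\Sp k\le C\kappa T^{n-1}b/y^2\le C\delta b\le\tfrac12(N-1)b .
\]
This proves the second inequality in \eqref{sub}.

Since $g$ is concave and $g'\le1$, we have $g'(t+b)\le g+b=T$. Therefore, for $A'$ large,
\[
\frac{k_{tt}}{k_t}=(n-1)\frac{g'+b_t}T+\frac{g''+b_{tt}}{T_t}\le\frac{n-1}{t+b}+CAe-\frac{A'-CA}2\,e\le\frac{2(N-1)}{t+b}.
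\]
Also $k/(t+b)\le\kappa T^{n-1}\le2k_t/n<k_t/2$. Consequently
\[Ph_{tt}\le2(N-1)k_t\Big(1+\frac k{t+b}\Big)<(N-1)k_t(2+k_t)=(N-1)(h_t^2-1).
\]

\medskip
\noindent{\sc Step 3}: comparison. By \eqref{beta}, $h(\vartheta,0)\ge E_\theta(a)\ge h_K(\vartheta)$. At $t=t_0$ we have
\[
h\ge r_1:=t_0+\delta t_0(1-CM/t_0)^n,\qquad r_1\le(1+\delta)t_0 .
\]
For $|x|\ge r_1$, Lemma~\ref{le:outer} and \eqref{Ebound} give
\[
z(x)\ge t_0+\delta t_0\Big[(1-CM/t_0)^n-\frac{1+\eta/2}{1+\eta}\Big]-CM>t_0
\]
when $t_0$ is large. So $t_0<\lambda$ and $\{z\le t_0\}\subset B_{r_1}(0)$, and Lemma~\ref{le:dual} applies. Take $\vartheta=\theta$ and $x=r\theta$ with $r\le1\le t_0$. Since $T(\theta,t)\le(1+CM/t_0)t$ and $z(x)\le r$, we obtain
\[
r\le z(x)+\kappa(1+CM/t_0)^nr^n .
\]
For large $t_0$ this is the assertion.
\end{proof}

The next lemma converts such estimates into lower bounds for the charge.

\begin{lemma}\label{le:flux}
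Let $\Theta'\subset\Sp$ be a compact set of directions for which $x_\theta$ is unique. Suppose that, for some $\tilde q,r_1>0$,
\[
r-z(x_\theta+r\theta)\le\frac{r^n}{2n\tilde q^2}\qquad\text{for }\theta\in\Theta',\ 0<r\le r_1 .
\]
Then $\rho_Q(\{x_\theta:\theta\in\Theta'\})\ge\tilde q\,\Hs(\Theta')$.
\end{lemma}

\begin{proof}
Fix $\theta\in\Theta'$ and let $m(r)=1-\partial_rz(x_\theta+r\theta)>0$. By assumption $\int_0^rm\le r^n/(2n\tilde q^2)$. Integration by parts gives, for small $\eps$,
\[
\int_{\eps^2}^\eps\frac{2m(r)}{r^{n-1}}\,\frac{dr}r\le\frac{\log(1/\eps)+1}{\tilde q^2}.
\]
Along the ray, $F(|\n z|)|\n z|\ge(1-|\n z|^2)^{-1/2}-1\ge(2m)^{-1/2}-1$. We apply Jensen's inequality to $s\mapsto s^{-1/2}$ and the measure $dr/r$. As $\eps\to0$ we obtain, uniformly in $\theta$,
\begin{equation}\label{jensen}
\int_{\eps^2}^\eps F(|\n z|)|\n z|\,r^{N-1}\frac{dr}r\ge(\tilde q-o(1))\log(1/\eps).
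\end{equation}

By Proposition~\ref{pr:eq}(c), the measures
\[
\mu_\eps=\frac1{\log(2/\eps)}\,\mathbf 1_{\{\eps^2/2<z<\eps\}}\,\frac{F(|\n z|)|\n z|}z\,dx
\]
converge weakly to $\rho_Q$. Let $Z_\eps=\{x_\theta+r\theta:\theta\in\Theta',\ \eps^2<r<\eps\}$. On $Z_\eps$ we have $r/2\le z\le r$.

If $\pi$ is the projection onto the convex hull of $K$, the map $x\mapsto x-\pi(x)$ is $1$-Lipschitz and sends $x_\theta+r\theta$ to $r\theta$. Hence, in the coordinates $(r,\theta)$, Lebesgue measure on $Z_\eps$ dominates $r^{N-1}dr\,d\Hs(\theta)$. Now \eqref{jensen} gives $\mu_\eps(Z_\eps)\ge(\tilde q-o(1))\Hs(\Theta')$. The set $Z_\eps$ lies in the $\eps$-neighbourhood of the compact set $\{x_\theta:\theta\in\Theta'\}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:condens}]
By Proposition~\ref{pr:ray}, $z(x_\theta+r\theta)/r\to1$ as $r\to0$ when $Q$ is large. This proves (a).

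Let $\theta,\theta'\in\Theta_M$ with $0<s=|\theta-\theta'|\le1/2$, and suppose that $v=x_{\theta'}-x_\theta\ne0$. Let $\vartheta$ be the unit vector in the direction of $\theta'+sv/|v|$. Then $|\vartheta-\theta|\le3s$. Since $v\cdot\theta'\ge0$, we have $\frac23s|v|\le v\cdot\vartheta\le E_\theta(3s)$. By \eqref{Ebound},
\[
|x_{\theta'}-x_\theta|\le CM|\theta'-\theta|^{\frac N{N-1}} .
\]
Hence $\Sigma$ has dimension at most $(N-1)^2/N=N-2+1/N$.

Let $\gamma_M$ be the image of $\sigma|_{\Theta_M}$ under $\theta\mapsto x_\theta$. For a closed set $Y$ we apply Proposition~\ref{pr:ray} and Lemma~\ref{le:flux} to $\Theta'=\{\theta\in\Theta_M:x_\theta\in Y\}$. Since $Y$ is arbitrary, we obtain the inequality of measures
\[
\rho_Q/Q\ge(1+2\eta)^{-1/2}\gamma_M\qquad\text{for }Q\ge Q_0(N,M,\eta).
\]
Letting $Q\to\infty$, then $\eta\to0$ and $M\to\infty$, proves (b). It also proves (c), because $\rho_Q/Q$ and $\gamma_K$ are probability measures.
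\end{proof}

\section{Optimality of the threshold and point charges at vertices}

\begin{theorem}\label{th:opt}
Let $\omega$ be a modulus for which \eqref{O} fails. Then there is a convex body $K$ of class $C^{1,\omega}$ whose equilibrium potential satisfies $\sup|\n\phi|=1$ for all large $Q$. Moreover, there are a bounded open set $\Omega$ of class $C^{1,\omega}$ and a smooth function $\psi$, locally constant on $\partial\Omega$ and with $\sup|\n\psi|<1$, such that the solution of \eqref{DP} with $H=0$ satisfies $\sup_\Omega|\n u|=1$.
\end{theorem}

\begin{proof}
Take $K=\mathcal C_{1,1}$ from \eqref{model} and $\theta=e_N$, so that $x_\theta=0$. If $x\in K$ and $|\vartheta-\theta|\le s\le1$, then $\vartheta_N\ge1/2$ and
\[
x\cdot\vartheta\le s|x'|-\tfrac14|x'|\omega(|x'|)\le s\,\omega^{-1}(4s).
\]
Thus $\theta$ is sharp as soon as $\int_0^1\omega^{-1}(4s)\,s^{-1-N/(N-1)}ds<\infty$. By Fubini's theorem this is equivalent to the failure of \eqref{O}. The first claim follows from Theorem~\ref{th:condens}(a).

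For the second claim take $u=z$ and $\Omega=\{0<z<t\}$, where $t\in(0,\lambda)$ is a regular value of $z$. By Proposition~\ref{pr:eq}(a), the distance between $K$ and $\{z\ge t\}$ is larger than $t$. So we may take for $\psi$ a mollification of $\min\{t,(1-\eps)(\dist(\cdot,K)-\eps)_+\}$ with $\eps$ small.
\end{proof}

If the convex hull of $K$ is a polytope, then almost every $\theta$ is interior to the normal cone at a vertex. For such $\theta$ the function $E_\theta$ vanishes near $0$, so Theorem~\ref{th:condens}(c) applies. We now show that it also applies to bodies without corners or edges. The construction is in the spirit of Denjoy's: we insert a short segment for each dyadic direction.

\begin{theorem}\label{th:zonoid}
For every $\alpha\in(0,1-1/N)$ there is a convex body $K$ of class $C^{1,\alpha}$ for which almost every direction is sharp. Consequently $\rho_Q/Q\to\gamma_K$ in total variation, and $\rho_Q(\Sigma)/Q\to1$ for a set $\Sigma\subset\partial K$ of dimension at most $N-2+1/N$.
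\end{theorem}

\begin{proof}
For $j\ge1$ let $V_j$ be the family of vectors
\[
\cos(2^{-j}\pi m)e_a+\sin(2^{-j}\pi m)e_b,\qquad1\le a<b\le N,\quad0\le m<2^j .
\]
Give each $v\in V_j$ the weight $w_v=2^{-j/\alpha}$. Below, sums over $v$ run over the disjoint union of the $V_j$. Note that $\sum w_v^p<\infty$ for every $p>\alpha$. The Minkowski sum $K=\sum w_v[-v,v]$ is a convex body with $h_K(\theta)=\sum w_v|\theta\cdot v|$. We say that $v$ \emph{separates} $\theta$ and $\theta'$ if $(\theta\cdot v)(\theta'\cdot v)<0$.

\medskip
\noindent{\sc Step 1}: $\partial K\in C^{1,\alpha}$. Let $\theta,\theta'$ be outer unit normals at $x,x'\in\partial K$, with $0<s=|\theta-\theta'|\le1$. If $v$ separates them, then the summand $w_v[-v,v]$ contributes opposite endpoints to $x$ and $x'$. All other summands contribute nonnegative amounts to $(x-x')\cdot(\theta-\theta')$, so
\begin{equation}\label{mono}
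(x-x')\cdot(\theta-\theta')\ge2w_v|\theta\cdot v| .
\end{equation}
In some coordinate plane, the projections of $\theta$ and $\theta'$ have lengths $l,l'\le1$ and enclose an angle $\varphi$ with $ll'\sin\varphi\ge cs$. Up to sign, the separating unit vectors of this plane form an arc of length $\varphi\ge cs$. On the middle half of this arc, $|\theta\cdot v|\ge l\sin(\varphi/4)\ge cs/4$. This middle half contains, up to sign, an element of some $V_j$ with $2^{-j}\ge c's$. So \eqref{mono} gives $|x-x'|\ge c''s^{1/\alpha}$. Hence the normal is unique at each boundary point and is $\alpha$-H\"older continuous.

\medskip
\noindent{\sc Step 2}: sharpness. Since $\alpha<1-1/N$, we can choose $\kappa$ and $p$ with $\frac N{N-1}<\kappa<\frac1\alpha$ and $\alpha<p<\frac1\kappa$. Let $Y(\theta)=\sum w_v|\theta\cdot v|^{-\kappa}$. As $p<1$ and $\kappa p<1$,
\[
\int_\Sp Y^p\,d\sigma\le\sum w_v^p\int_\Sp|\theta\cdot v|^{-\kappa p}\,d\sigma(\theta)<\infty .
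\]
Thus $Y(\theta)<\infty$ for almost every $\theta$. For such $\theta$ we have $x_\theta=\sum w_v\operatorname{sign}(\theta\cdot v)v$. If $|\vartheta-\theta|\le s$ and $v$ separates $\theta$ and $\vartheta$, then $|\theta\cdot v|\le s$ and $|\vartheta\cdot v|\le s$. Therefore
\[
h_K(\vartheta)-x_\theta\cdot\vartheta=2\sum_{v\text{ separating}}w_v|\vartheta\cdot v|\le2Y(\theta)s^{1+\kappa}.
\]
Since $\kappa>N/(N-1)$, it follows that $S(\theta)<\infty$.
\end{proof}

At a vertex the charge need not be large. Here a \emph{vertex} of a convex set is a point at which the normal cone has nonempty interior.

\begin{theorem}\label{th:vertex}
Let $K$ be compact and let $x_0$ be a vertex of its convex hull. Then $\rho_Q(\{x_0\})>0$ for every $Q>0$.
\end{theorem}

\begin{proof}
Let $x_0=0$. Take a small closed spherical cap $\mathcal N$, of angular radius $4\varphi$, inside the normal cone. Let $\mathcal N'$ and $\mathcal N''$ be the concentric caps of radii $2\varphi$ and $\varphi$. Let $\Gamma$ and $\Gamma'$ be the polar cones of $\mathcal N$ and $\mathcal N'$. Then $K\subset\Gamma$, the set $\Gamma\setminus\{0\}$ lies in the interior of $\Gamma'$, and
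\[
\dist(x,\Gamma)=\max_{\theta\in\mathcal N}(x\cdot\theta)_+ .
\]
We write $z_r(x)=z(rx)/r$.

\medskip
\noindent{\sc Step 1}: $z(x)\ge\dist(x,\Gamma)-o(|x|)$ as $x\to0$. Let $a_*$ be the supremum of the numbers $a\in[0,1]$ such that $z\ge a\dist(\cdot,\Gamma)$ near $0$. Suppose for contradiction that $a_*<1$.

Given $\theta\in\mathcal N$, choose $\theta'\in\mathcal N$ at angle $\varphi$ from $\theta$. Rotate the coordinates so that $\theta=e_N$ and $\theta'=\cos\varphi\,e_N+\sin\varphi\,e_1$. In these coordinates, fix a closed ball $B\subset B_1\cap\{0<x_N<x\cdot\theta'\}$. Fix also a smooth domain $U$ with $B\subset U\subset B_1\cap\{x_N>0\}$ which agrees with the half-space near $0$.

Let $\mathcal L$ be the linearization of $\M$ at the function $a_*x_N$. Solve $\mathcal L\zeta=1$ in $U\setminus B$, with $\zeta=0$ on $\partial U$ and $\zeta$ equal to a constant on $\partial B$. By Hopf's lemma this constant can be taken so large that $\zeta\ge x_N$ near $0$. If $\eps$ and $|a-a_*|$ are small, then $v=ax_N+\eps\zeta$ is strictly spacelike and $\M v>0$ in $U\setminus B$. None of these choices depends on $\theta$.

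Suppose first that $a_*=0$, and take $a=0$. We have $z>0$ on $B$, uniformly in $\theta$. For small $\eps$, comparison gives $z\ge\eps\zeta$ in $U\setminus B$. Hence $a_*\ge\eps$, a contradiction.

Suppose next that $0<a_*<1$. Fix $\eps$ so small that also $v\le a\,x\cdot\theta'$ on $\partial B$ for all $a$ close to $a_*$. Take such an $a$ in $(a_*-\eps,a_*)$. For small $r$ we have $z_r\ge a\dist(\cdot,\Gamma)\ge v$ on $\partial U\cup\partial B$. By comparison $z_r\ge v$ in $U\setminus B$. So $z\ge(a+\eps)(x\cdot\theta)_+$ in a neighbourhood of $0$ independent of $\theta$. This contradicts the definition of $a_*$.

\medskip
\noindent{\sc Step 2}: comparison with a strongly charged cone. Let $K'=\Gamma'\cap\overline B_2$. The directions in $\mathcal N''$ are sharp for $K'$, with $x_\theta=0$ and $S$ bounded. Let $z'$ be the function of Proposition~\ref{pr:eq} for $K'$ and a large charge. By Proposition~\ref{pr:ray} there is $\kappa>0$ such that $z'(t\theta)\ge t-\kappa t^n$ for $\theta\in\mathcal N''$ and $t\le1$.

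On the compact set $\partial B_1\setminus\operatorname{int}\Gamma'$ we have $z'<\dist(\cdot,\Gamma)$. Indeed, $z'=0<\dist(\cdot,\Gamma)$ on $\partial\Gamma'$, and $z'<\dist(\cdot,K')\le\dist(\cdot,\Gamma)$ at the other points. By Step 1 we can fix $r$ so small that $z_r\ge z'$ on this set. On $\partial K'$ we have $z_r\ge0=z'$. By comparison $z_r\ge z'$ in $B_1\setminus K'$, and hence
\[
t-z(t\theta)\le\kappa r^{1-n}t^n\qquad\text{for }\theta\in\mathcal N'',\ 0<t\le r .
\]
Lemma~\ref{le:flux} with $\Theta'=\mathcal N''$ now gives $\rho_Q(\{0\})>0$.
\end{proof}

\end{document}
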